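\documentclass[fleqn,11pt]{article}
\usepackage{amsmath,amssymb,amsthm,esint}
\usepackage[english]{babel}
\usepackage[margin=3cm]{geometry}
\usepackage[bookmarks]{hyperref}
\usepackage[title]{appendix}

\newcommand{\R}{{\mathbb R}}
\newcommand{\C}{{\mathbb C}}
\newcommand{\Z}{{\mathbb Z}}
\newcommand{\e}{\varepsilon}
\newcommand{\db}{\bar\partial}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\re}{Re}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{rem}[thm]{Remark}
\numberwithin{equation}{section}

\title{A short proof of the stability of the vortex\\
in micromagnetics and related models}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
We consider Ginzburg-Landau line energies on a simply connected planar domain
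of class $C^{1,1}$. Lamy and Marconi proved that the limit energy bounds the
squared $L^2$ distance between the normal to the boundary and a radial field.
We give a short and direct proof of this theorem, with a constant that is
linear in the curvature bound. Only the two Jin-Kohn entropies are needed.
The main tool is Hurwitz's Fourier series proof of the isoperimetric
inequality, applied on one well-chosen circle inside the domain.
\end{abstract}

\section{Introduction}

\subsection{Models}

Line-energy models for thin ferromagnetic films, smectic liquid crystals and
blisters lead, in the sharp interface limit, to vector fields
$m\colon\Omega\to\R^2$ such that
\begin{align}\label{eq:eik}
|m|=1\text{ a.e. in }\Omega,\qquad
\nabla\cdot(\mathbf 1_\Omega m)=0\text{ in }\R^2 .
\end{align}
Throughout, $\Omega\subset\R^2$ is a bounded simply connected domain.
Following \cite{LM}, we treat these models together by means of the functional
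\begin{align}\label{eq:F}
F_\e(m;\Omega)=\frac\e2\int_\Omega|\nabla m|^2+\frac1{2\e}\int_{\R^2}|H|^2
+\frac1{2\e}\int_\Omega(1-|m|^2)^2+\frac1{2\e}\int_\Omega|m_3|^4 .
\end{align}
Here $m\in H^1(\Omega;\R^3)$, and $H\in L^2(\R^2;\R^2)$ is the curl-free field
with $\nabla\cdot(H+\mathbf 1_\Omega(m_1,m_2))=0$ in $\R^2$.
The constraints $m_3=0$, $H=0$ give the Aviles-Giga functional \cite{AG}, and
the constraints $m_3=0$, $|m|=1$ give the micromagnetic energy of \cite{RS}.
The energy of \cite{ARS} is bounded below by $F_\e$.

Jabin, Otto and Perthame \cite{JOP} showed that the energy can vanish in the
limit only if $\Omega$ is a disk and $m$ is a vortex,
$m(x)=\pm i(x-x_*)/|x-x_*|$. Their proof rests on a kinetic formulation, that
is, on the whole family of entropies. The local rigidity behind their result
was later derived from the two entropies of Jin and Kohn \cite{JK} alone
\cite{LP,LLP20}. For recent rigidity results under integrability assumptions on
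the entropy productions, see \cite{LLP26}.

\subsection{Main results}

The first quantitative forms of the result of \cite{JOP} are due to Lorent
\cite{Lor12,Lor14}, for convex domains and with a small exponent. The optimal
exponent was found by Lamy and Marconi. Our aim is to give a simple proof of
their theorem \cite[Theorem~1.1]{LM}, which we state with an explicit
dependence on the curvature. (Statements of \cite{LM} are numbered as in the
arXiv version.)

\begin{thm}\label{t:main}
Let $\Omega\subset\R^2$ be a bounded simply connected domain of class $C^{1,1}$,
with $\mathcal H^1(\partial\Omega)=2\pi$ and with curvature $|\kappa|\le K$ on
$\partial\Omega$. Then
\begin{align*}
\inf_{x_*\in\R^2}\int_{\partial\Omega}
\Big|n_{\partial\Omega}(x)-\frac{x-x_*}{|x-x_*|}\Big|^2d\mathcal H^1(x)
\le CK\,\liminf_{\e\to0}\ \inf_{H^1(\Omega;\R^3)}F_\e(\cdot\,;\Omega),
\end{align*}
where $n_{\partial\Omega}$ is the exterior unit normal and $C$ is an absolute
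constant.
\end{thm}

The proof also controls the Hausdorff distance from $\partial\Omega$ to a
circle, and the distance from a limit map to a vortex.

\begin{cor}\label{c:main}
Let $\Omega$ be as in Theorem~\ref{t:main}. Then
\begin{align*}
\inf_{x_*\in\R^2}\dist^2(\partial\Omega,\partial B_1(x_*))
\le CK\,\liminf_{\e\to0}\ \inf F_\e(\cdot\,;\Omega).
\end{align*}
If $m_\e\to m$ in $L^2(\Omega)$, then
\begin{align*}
\inf_{x_*\in\R^2,\ \alpha=\pm1}\int_\Omega
\Big|m(x)-\alpha\,i\frac{x-x_*}{|x-x_*|}\Big|^4dx
\le CK\,\liminf_{\e\to0}F_\e(m_\e;\Omega).
\end{align*}
\end{cor}

The first estimate is \cite[Corollary~1.4]{LM}. The second improves
\cite[Corollary~1.5]{LM}, where the energy appears with the power $2/3$.

These statements follow from an estimate on solutions of \eqref{eq:eik}.
Identify $\R^2$ with $\C$, write $\partial=\frac12(\partial_1-i\partial_2)$ and
$\db=\frac12(\partial_1+i\partial_2)$, and set
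\begin{align}\label{eq:mu}
w=-im,\qquad \mu=\partial(w^3)+3\,\db w\quad\text{in }\mathcal D'(\Omega).
\end{align}
Up to constant factors, the real and imaginary parts of $\mu$ are the two
Jin-Kohn entropy productions of $m$; this complex form goes back to \cite{LP}.
When $\mu$ is a finite measure we call $|\mu|(\Omega)$ the \emph{dissipation}
of $m$. It is bounded by a multiple of the limit energy, see
Appendix~\ref{a:ent}.

\begin{thm}\label{t:main2}
Let $\Omega$ be as in Theorem~\ref{t:main}, and let $m$ be a solution of
\eqref{eq:eik} for which $\mu$ is a finite measure. There are $x_*\in\Omega$ and
$\alpha\in\{\pm1\}$ such that, with $n_*(x)=(x-x_*)/|x-x_*|$,
\begin{align}\label{eq:main2}
\int_{\partial\Omega}|n_{\partial\Omega}-n_*|^2d\mathcal H^1
+\dist^2(\partial\Omega,\partial B_1(x_*))
+\int_\Omega|m-\alpha\,i\,n_*|^4dx\le CK\,|\mu|(\Omega),
\end{align}
where $C$ is an absolute constant.
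\end{thm}

\begin{rem}\label{r:kin}
In \cite[Theorem~1.7]{LM} the first term of \eqref{eq:main2} is bounded by
the least mass of a measure $\sigma$ on $\Omega\times\R/2\pi\Z$ for which the
kinetic equation of \cite{JP} holds:
\begin{align*}
e^{is}\cdot\nabla_x\mathbf 1_{m(x)\cdot e^{is}>0}=\partial_s\sigma .
\end{align*}
Theorem~\ref{t:main2} contains that statement. Indeed, the operator
$e^{is}\cdot\nabla_x$ equals $e^{is}\partial+e^{-is}\db$, and the integrals of
$e^{is}$ and $e^{3is}$ over $\{s\colon m\cdot e^{is}>0\}$ are $2m$ and
$-\frac23m^3$. Testing the kinetic equation with $e^{2is}$ therefore gives
$\mu=-3\int e^{2is}\sigma(\cdot,ds)$, so that
$|\mu|(\Omega)\le3|\sigma|(\Omega\times\R/2\pi\Z)$.
\end{rem}

\subsection{Strategy of proof}

The proof in \cite{LM} starts with a compactness argument on the domains, based
on \cite{JOP}. It then uses strong boundary traces and the Lagrangian
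representation of \cite{Mar} in two ways: to control the orientation of $m$ on
$\partial\Omega$, and to estimate a geometric quantity attached to triples of
boundary points. We need none of these tools. The only nonelementary fact used
for Theorem~\ref{t:main2} is the classical theorem of Pestov and Ionin on
inscribed disks, which \cite{LM} also uses.

\subsubsection{A basic isoperimetric argument}

Suppose that $\mu=0$ in $B_1\subset\Omega$. Then the form
$\frac14(3w\,dz-w^3d\bar z)$ has a primitive $\Phi\colon B_1\to\C$, which is
$1$-Lipschitz and has Jacobian $\frac{9-1}{16}=\frac12$. This is the potential
introduced in \cite{LP}. The closed curve $\theta\mapsto\Phi(e^{i\theta})$ thus has
speed at most $1$ and encloses the signed area $\pi/2$.

By Hurwitz's formula \cite{Hur}, that area is $\pi\sum_{j\ne0}|c_j|^2/j$, where
the $c_j$ are the Fourier coefficients of the velocity. Since
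$\sum|c_j|^2\le1$, a curve with $c_1=0$ encloses an area of at most $\pi/2$,
with equality only for a circle traversed twice. In our situation $c_1$ is a
multiple of the average of $w$ over $B_1$, and equality forces $m$ to be a
vortex. So $m$ is a vortex in any disk where its average vanishes. Since $w$ is
a gradient, such a disk is found by maximizing an average of its potential.

\subsubsection{A quantitative version}

When $\mu\neq0$, the same computation has an error that is linear in
$|\mu|(\Omega)$. It gives the optimal estimate at once, on a disk comparable to
the largest disk in $\Omega$. The computation is a Fourier form of the
quantitative div-curl identities used for conservation laws in \cite{GP}.
Div-curl arguments with the Jin-Kohn entropies appear in \cite{ADM,LP}, and in
\cite[Lemma~6.1]{LM}, where they transfer the boundary estimate to the
interior. Here we argue in the opposite direction.

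\subsubsection{From the disk to the boundary}

We propagate the estimate outwards with the relative entropy method of Dafermos
and DiPerna \cite{Daf,DiP}, the radius playing the role of time. The relative
flux through a polar graph of small slope is coercive. By Gronwall's argument
we reach the largest such graph contained in $\overline\Omega$, and the
curvature bound then shows that this graph is $\partial\Omega$.

\subsection{Plan of the article}

Section~\ref{s:geom} contains the geometric criterion for $\partial\Omega$ to be
a polar graph. The isoperimetric argument is carried out in
Section~\ref{s:dissip}, and the propagation in Section~\ref{s:trace}. The main
results are deduced in Section~\ref{s:proof}. Appendix~\ref{a:ent} gives the
standard passage to the limit $\e\to0$.

\subsection{Notations}

We write $A\lesssim B$, or $A=O(B)$, if $|A|\le CB$ for an absolute constant
$C$. Polar coordinates are $x=re^{i\theta}$, with frame $(e_r,e_\theta)$, and
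$d$ is the distance on $\R/2\pi\Z$. Integrals in $\theta$ are over
$\R/2\pi\Z$, and $B_r=B_r(0)$.

In Sections~\ref{s:geom}--\ref{s:trace}, $\Omega$ and $m$ are as in
Theorem~\ref{t:main2}, and $\delta=|\mu|(\Omega)$. We denote by $R_0$ the
largest radius of a disk contained in $\Omega$. By \eqref{eq:eik} the field
$\mathbf 1_\Omega w$ is curl-free in $\R^2$, and it vanishes in the exterior of
the Jordan curve $\partial\Omega$, which is connected. Hence there is a
$1$-Lipschitz function $u\colon\R^2\to\R$ with
\begin{align*}
\nabla u=w\ \text{ a.e. in }\Omega,\qquad u=0\ \text{ in }\R^2\setminus\Omega .
\end{align*}

\section{Geometric estimates}\label{s:geom}

Assume that $0\in\Omega$, let $R=\dist(0,\partial\Omega)$, and define
\begin{align}\label{eq:rho}
\rho(\theta)=\min_{y\in\R^2\setminus\Omega}|y|\,e^{d(\theta,\arg y)/4},
\qquad U=\{re^{i\theta}\colon 0\le r<\rho(\theta)\}.
\end{align}
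The function $\log\rho$ is $\frac14$-Lipschitz, and $\rho(\arg y)\le|y|$ for all
$y\notin\Omega$. Since $e^{\pi/4}<3$, we have
\begin{align}\label{eq:rhoprop}
R\le\rho\le3R,\qquad U\subset\Omega,\qquad
\beta:=\rho'/\rho\in[-\tfrac14,\tfrac14]\ \text{ a.e.}
\end{align}
For a function $v$ on $\R^2$ we write
$v_\rho(\theta)=v(\rho(\theta)e^{i\theta})$.

\begin{prop}\label{p:geom}
Assume that $R\ge1/(21K)$. Let $v\colon\R^2\to\R$ be Lipschitz, nondecreasing
along rays from the origin, and equal to $|x|$ on $\partial\Omega$. If
\begin{align*}
\eta:=\frac1R\int|v_\rho'|^2d\theta\le\frac{10^{-5}}K,
\end{align*}
then $\Omega=U$, $v_\rho=\rho$, and
$\int_{\partial\Omega}|n_{\partial\Omega}-e_r|^2d\mathcal H^1\le2\eta$.
\end{prop}

\begin{proof}[Proof of Proposition~\ref{p:geom}]
\textbf{Step 1.} Let $y\in\partial\Omega$ satisfy $|y|=\rho(\arg y)$. Let $g$ be
a periodic arc-length parametrization of $\partial\Omega$ with $g(0)=y$, and set
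$\psi=|g|$. We claim that $|\psi'(0)|\le\frac15$. The argument is a variant of
\cite[Lemma~2.3]{LM}.

Since $|g|\ge R$, we have $d(\arg g(s),\arg y)\le|s|/R$ and
$\psi''\le K+1/R\le22K$ a.e. The monotonicity of $v$ and the Cauchy-Schwarz
inequality give
\begin{align*}
\psi(s)=v(g(s))\ge v_\rho(\arg g(s))\ge v_\rho(\arg y)-\sqrt{\eta|s|}
=\psi(0)-\sqrt{\eta|s|}.
\end{align*}
On the other hand $\psi(s)\le\psi(0)+s\psi'(0)+11Ks^2$. Taking
$|s|=1/(110K)$ with $s\psi'(0)\le0$, we obtain
$|\psi'(0)|\le\frac1{10}+\sqrt{110K\eta}\le\frac15$.

\medskip\noindent
\textbf{Step 2.} We show that $\rho(\theta)e^{i\theta}\in\partial\Omega$ for
every $\theta$. Let $y$ attain the minimum in \eqref{eq:rho}. Then
$\rho(\arg y)\ge\rho(\theta)e^{-d(\theta,\arg y)/4}=|y|$, so $\rho(\arg y)=|y|$.
In particular $y\in\overline U\setminus\Omega\subset\partial\Omega$, and Step~1
applies. At $s=0$ it gives
\begin{align*}
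|(\log|g|)'|\le\frac1{5|y|}<\frac14\cdot\frac{\sqrt{24}}{5|y|}
\le\frac14|(\arg g)'| .
\end{align*}
If $\arg y\ne\theta$, we move along $\partial\Omega$ in a direction which brings
$\arg g$ closer to $\theta$. This decreases
$\log|g|+\frac14d(\theta,\arg g)$, contrary to the choice of $y$. Hence
$y=\rho(\theta)e^{i\theta}$.

\medskip\noindent
\textbf{Step 3.} By Step~2 we have $v_\rho=\rho$ and
$\partial U\subset\partial\Omega$. Thus $U$ is open and closed in $\Omega$, and
$\Omega=U$. On $\partial\Omega$ we then have
$n_{\partial\Omega}=(e_r-\beta e_\theta)/\sqrt{1+\beta^2}$, so that
$|n_{\partial\Omega}-e_r|\le|\beta|$, and $d\mathcal H^1\le2\rho\,d\theta$.
We conclude because $\beta^2\rho\le|\rho'|^2/R$.
\end{proof}

\section{Lower bound on the dissipation}\label{s:dissip}

In this section we find a large disk in which the dissipation controls the
deviation of $m$ from a vortex.

\begin{prop}\label{p:disk}
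There is an absolute constant $c_0>0$ with the following property. If
$\delta\le c_0R_0$ then, after a translation and possibly a change of $m$ into
$-m$, there is $r_0\ge R_0/21$ such that $B_{r_0}\subset\Omega$ and
\begin{align}\label{eq:disk}
\int_{B_{r_0}}|x|\,(1-\partial_ru)\,dx\lesssim r_0^2\,\delta .
\end{align}
\end{prop}

\subsection{An inequality on disks}

We first write the operator in \eqref{eq:mu} in polar coordinates. Given bounded
complex functions $w_1,w_3$, set
\begin{align}\label{eq:PQ}
Q=\frac r4\big(3w_1e^{i\theta}+w_3e^{-i\theta}\big),\qquad
P=\frac14\big(3w_1e^{i\theta}-w_3e^{-i\theta}\big).
\end{align}
Since $\partial=\frac12e^{-i\theta}(\partial_r-\frac ir\partial_\theta)$ and
$\db=\frac12e^{i\theta}(\partial_r+\frac ir\partial_\theta)$, we have
\begin{align}\label{eq:polar}
\partial_rQ+i\,\partial_\theta P=\frac r2\big(\partial w_3+3\,\db w_1\big)
\end{align}
in the sense of distributions, away from the origin.

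\begin{lem}\label{l:hurwitz}
For a disk $B=B_\ell(x_0)\subset\Omega$, let
\begin{align*}
a=\fint_B\nabla u\,dx,\qquad
b=\frac3{2\ell}\fint_B(x-x_0)\cdot\nabla u\,dx .
\end{align*}
Then, for an absolute constant $C_0$,
\begin{align}\label{eq:hurwitz}
1\le\frac94|a|^2+b^2+C_0\frac\delta\ell .
\end{align}
\end{lem}

\begin{proof}[Proof of Lemma~\ref{l:hurwitz}]
By continuity in $\ell$ we may assume $\overline B\subset\Omega$. Replacing $m$
by $m(x_0+\ell\,\cdot)$ changes $\delta$ into $\delta/\ell$, so we may also
assume $B=B_1$. Let $w_1$ and $w_3$ be the convolutions of $w$ and $w^3$ with a
nonnegative mollifier of small support. They are smooth on $\overline B_1$ and
satisfy $|w_1|,|w_3|\le1$. The function $f=\partial w_3+3\,\db w_1$ is the
mollification of $\mu$, so $\|f\|_{L^1(B_1)}\le\delta$.

Let $Q_j(r)=\frac1{2\pi}\int Qe^{-ij\theta}d\theta$ and $P_j(r)$ be the Fourier
coefficients of the functions \eqref{eq:PQ}. Since $|Q|\le r$ and $|P|\le1$, we
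have $Q_j(0)=0$, $\sum_j|Q_j|^2\le1$ and $\sum_j|P_j|^2\le1$. Equation
\eqref{eq:polar} becomes
\begin{align}\label{eq:ode}
Q_j'=jP_j+S_j,\qquad
|S_j(r)|\le\gamma(r):=\frac r{4\pi}\int|f(re^{i\theta})|\,d\theta,\qquad
\int_0^1\gamma\,dr\le\delta .
\end{align}

\medskip\noindent
\textbf{Step 1.} The area identity. For $j\ne0$, \eqref{eq:ode} gives
\begin{align*}
\frac{|Q_j(1)|^2}j=2\int_0^1\re(\overline{Q_j}P_j)\,dr
+\frac2j\int_0^1\re(\overline{Q_j}S_j)\,dr .
\end{align*}
We sum over $j\neq0$. The last terms contribute $O(\delta)$, because
$\sum_{j\ne0}|Q_j|/|j|\le2$ by the Cauchy-Schwarz inequality. Moreover
$|Q_0|\le\delta$ by \eqref{eq:ode}, so the missing term
$\overline{Q_0}P_0$ is $O(\delta)$. Parseval's identity and the relation
$\re(\overline QP)=\frac r{16}(9|w_1|^2-|w_3|^2)$ now yield
\begin{align}\label{eq:area}
\sum_{j\ne0}\frac{|Q_j(1)|^2}j
=\frac1{16}\fint_{B_1}\big(9|w_1|^2-|w_3|^2\big)\,dx+O(\delta).
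\end{align}

\medskip\noindent
\textbf{Step 2.} The first two modes. For $j=1,2$, \eqref{eq:ode} gives
$(r^jQ_j)'=jr^{j-1}(Q_j+rP_j)+r^jS_j$. Since $Q+rP=\frac32rw_1e^{i\theta}$,
integration over $(0,1)$ shows that
\begin{align}\label{eq:modes}
Q_j(1)=q_j+O(\delta),\qquad\text{where }\
q_1=\frac34\fint_{B_1}w_1\,dx,\quad q_2=\frac32\fint_{B_1}w_1\,\bar x\,dx .
\end{align}
As $|q_j|\le1$ and $|Q_j(1)|\le1$, this implies
$|Q_j(1)|^2=|q_j|^2+O(\delta)$.

\medskip\noindent
\textbf{Step 3.} Conclusion. We have $1/j\le1/3$ for all $j\notin\{0,1,2\}$, and
$\sum_j|Q_j(1)|^2\le1$. Therefore
\begin{align*}
\sum_{j\ne0}\frac{|Q_j(1)|^2}j\le\frac13+\frac23|Q_1(1)|^2+\frac16|Q_2(1)|^2 .
\end{align*}
We insert \eqref{eq:area} and \eqref{eq:modes}, and let the mollifier
concentrate. The average in \eqref{eq:area} tends to $8$, and
$q_1\to\frac34a$. Also $q_2\to b$, since
$w\bar x=x\cdot\nabla u+i\,\partial_\theta u$ and $\partial_\theta u$ has zero
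integral over $B_1$. We obtain
$\frac12\le\frac13+\frac38|a|^2+\frac16b^2+O(\delta)$, which is
\eqref{eq:hurwitz}.
\end{proof}

\subsection{Proof of Proposition~\ref{p:disk}}

Let $M=\max|u|$. In the notation of Lemma~\ref{l:hurwitz}, integration by parts
gives $|a|\le2M/\ell$ and $|b|\le6M/\ell$. We apply the lemma to a disk of
radius $R_0$ and find $1\le45M^2/R_0^2+C_0c_0$. With $c_0=4/(49C_0)$ this implies
$M\ge R_0/7$.

Set $r_0=M/3\ge R_0/21$ and $\tilde u(x)=\fint_{B_{r_0}(x)}u$. This function is
$C^1$, has compact support, and satisfies $|\tilde u-u|\le r_0$. We take a
maximum point of $|\tilde u|$ as the origin. Then $|u(0)|\ge M-2r_0=r_0$. Since
$u$ is $1$-Lipschitz and vanishes outside $\Omega$, it follows that
$B_{r_0}\subset\Omega$.

For this disk we have $a=\nabla\tilde u(0)=0$ and $|b|\le1$. Changing $m$ into
$-m$ if necessary, we may assume $b\ge0$. Lemma~\ref{l:hurwitz} then gives
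\begin{align*}
\frac3{2\pi r_0^3}\int_{B_{r_0}}|x|\,(1-\partial_ru)\,dx
=1-b\le1-b^2\le C_0\frac\delta{r_0}.
\end{align*}
This proves \eqref{eq:disk}.\qed

\section{Trace estimate}\label{s:trace}

We now carry the estimate \eqref{eq:disk} out to the curve $r=\rho(\theta)$.

\begin{prop}\label{p:trace}
Assume that $B_{r_0}\subset\Omega$ for some $r_0\ge R_0/21$, and that
\eqref{eq:disk} holds. Let $R$, $\rho$ and $U$ be as in Section~\ref{s:geom},
and let $v=|x|-u$. Then
\begin{align*}
\int|v_\rho'|^2d\theta+\int_U|\nabla v|^4dx\lesssim R\,\delta .
\end{align*}
\end{prop}

Write $\nabla u=te_r+pe_\theta$. Almost everywhere in $\Omega$ we have
\begin{align}\label{eq:tp}
t^2+p^2=1,\qquad|\nabla v|^2=2(1-t),\qquad|p|^3\le p^2\le2(1-t).
\end{align}
The following vector field measures the entropy flux relative to the vortex.

\begin{lem}\label{l:flux}
The field $X=(1-t^3)e_r+p^3e_\theta$ satisfies
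\begin{align}\label{eq:divX}
\nabla\cdot X=\frac{1-3t+2t^3}r-\frac12\re(e^{-2i\theta}\mu)
\qquad\text{in }\mathcal D'(\Omega\setminus\{0\}).
\end{align}
\end{lem}

\begin{proof}[Proof of Lemma~\ref{l:flux}]
We use \eqref{eq:polar} with $w_1=w=(t+ip)e^{i\theta}$ and $w_3=w^3$. From
$(t+ip)^3=4t^3-3t+i(3p-4p^3)$ we get
\begin{align*}
\re(e^{-2i\theta}Q)=rt^3,\qquad e^{-2i\theta}P=\tfrac32t-t^3+ip^3 .
\end{align*}
Multiplying \eqref{eq:polar} by $e^{-2i\theta}/r$ and taking real parts gives
\begin{align*}
\nabla\cdot(t^3e_r-p^3e_\theta)-\frac{3t-2t^3}r=\frac12\re(e^{-2i\theta}\mu).
\end{align*}
Since $\nabla\cdot e_r=1/r$, this is \eqref{eq:divX}.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{p:trace}]
In $U\setminus\{0\}$ we use the locally bi-Lipschitz coordinates
$x=\lambda\rho(\theta)e^{i\theta}$, with $0<\lambda<1$. Then
$dx=r\rho\,d\lambda\,d\theta$ and $\nabla\lambda=(e_r-\beta e_\theta)/\rho$, so
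\begin{align*}
X\cdot\nabla\lambda\,dx=rh\,d\lambda\,d\theta,\qquad\text{where }\
h=1-t^3-\beta p^3 .
\end{align*}
We have $\frac34\le1+t+t^2\le3$ and $|\beta|\le\frac14$. With \eqref{eq:tp} this
gives
\begin{align}\label{eq:h}
\tfrac14(1-t)\le h\le4(1-t).
\end{align}
Define $E(\lambda)=\int(rh)(\lambda\rho(\theta)e^{i\theta})\,d\theta\ge0$. This
is the flux of $X$ through the curve $r=\lambda\rho(\theta)$.

\medskip\noindent
\textbf{Step 1.} We show that $E(\lambda)\lesssim\delta$ for a.e.
$\lambda\in(\frac12,1)$.

Let $\varphi\ge0$ be Lipschitz with compact support in $(0,1)$. The Lipschitz
function $\varphi(\lambda(x))$ may be used as a test function in
\eqref{eq:divX}, because $X$ is bounded and its divergence is a measure. By
\eqref{eq:h},
\begin{align*}
1-3t+2t^3=(1-t)(1-2t-2t^2)\le\tfrac32(1-t)\le6h .
\end{align*}
Since $dx/r=(r/\lambda)\,d\lambda\,d\theta$, we obtain
\begin{align*}
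-\int_0^1\varphi'E\,d\lambda\le\int_0^1\frac6\lambda\,\varphi E\,d\lambda
+\frac\delta2\max\varphi .
\end{align*}
Take $\varphi=\lambda^{-6}\phi$, where $\phi$ approximates the indicator function
of $(\lambda_0,\lambda_1)$. For Lebesgue points $\lambda_0<\lambda_1$ of $E$, this
gives
\begin{align}\label{eq:gronwall}
\lambda_1^{-6}E(\lambda_1)\le\lambda_0^{-6}\big(E(\lambda_0)+\tfrac12\delta\big).
\end{align}
Next, $r_0\le R\le R_0\le21r_0$, so $r_0\le\rho\le63r_0$ by \eqref{eq:rhoprop}.
The region $A=\{\frac1{128}<\lambda<\frac1{64}\}$ is therefore contained in
$B_{r_0}\setminus B_{r_0/128}$. By \eqref{eq:h} and \eqref{eq:disk},
\begin{align*}
\int_{1/128}^{1/64}E\,d\lambda=\int_A\frac h\rho\,dx
\lesssim\frac1{r_0^2}\int_{B_{r_0}}|x|\,(1-t)\,dx\lesssim\delta .
\end{align*}
Averaging \eqref{eq:gronwall} over $\lambda_0\in(\frac1{128},\frac1{64})$
completes Step~1.

\medskip\noindent
\textbf{Step 2.} The estimate on the curve. For a.e. $\lambda\in(\frac12,1)$, the
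chain rule, \eqref{eq:tp} and \eqref{eq:h} give
\begin{align*}
\int|v_{\lambda\rho}'|^2d\theta
\le\int(1+\beta^2)\,\big(r^2|\nabla v|^2\big)(\lambda\rho e^{i\theta})\,d\theta
\lesssim R\,E(\lambda)\lesssim R\,\delta .
\end{align*}
As $\lambda\to1$, $v_{\lambda\rho}$ converges uniformly to $v_\rho$. By lower
semicontinuity, $\int|v_\rho'|^2d\theta\lesssim R\,\delta$.

\medskip\noindent
\textbf{Step 3.} The estimate in $U$. By \eqref{eq:divX},
\begin{align*}
\nabla\cdot(rX)=(1-t)^2(2+t)-\frac r2\re(e^{-2i\theta}\mu).
\end{align*}
We test this with $\phi(\lambda(x))$, for $\phi$ as in Step~1. Since $h\ge0$ and
$r\le3R$ in $U$, we find, for a.e. $\lambda_0<\lambda_1$,
\begin{align*}
\int_{\{\lambda_0<\lambda<\lambda_1\}}(1-t)^2dx
\le3R\big(E(\lambda_1)+\tfrac12\delta\big).
\end{align*}
It remains to use Step~1, to let $\lambda_0\to0$ and $\lambda_1\to1$, and to
recall that $|\nabla v|^4=4(1-t)^2$.
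\end{proof}

\section{Proof of the main results}\label{s:proof}

\subsection{Proof of Theorem~\ref{t:main2}}

The Pestov-Ionin theorem states that a Jordan curve of class $C^{1,1}$ with
curvature $|\kappa|\le K$ encloses a disk of radius $1/K$; see \cite{PI} and
\cite[Proposition~2.1]{HT}. Together with the isoperimetric inequality, it gives
$1/K\le R_0\le1$.

Let $c_1\in(0,c_0]$ be an absolute constant, fixed below. If $K\delta\ge c_1$,
then \eqref{eq:main2} holds for any $x_*\in\Omega$ and any $\alpha$, because its
left-hand side is bounded by an absolute constant.

Assume now $K\delta<c_1$, so that $\delta\le c_0R_0$. We choose the origin
$x_*=0$ and the sign of $m$ as in Proposition~\ref{p:disk}; the latter choice
determines $\alpha$. Then $R\ge r_0\ge1/(21K)$. The function $v=|x|-u$ is
nondecreasing along rays since $u$ is $1$-Lipschitz, and it equals $|x|$ on
$\partial\Omega$. By Proposition~\ref{p:trace}, the number $\eta$ in
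Proposition~\ref{p:geom} satisfies $\eta\lesssim\delta$. We fix $c_1$ so small
that $K\eta\le10^{-5}$. Proposition~\ref{p:geom} then gives $\Omega=U$,
$\rho=v_\rho$ and
\begin{align*}
\int_{\partial\Omega}|n_{\partial\Omega}-n_*|^2d\mathcal H^1\lesssim\delta .
\end{align*}
Since $|m-in_*|=|\nabla v|$ and $R\le1$, Proposition~\ref{p:trace} also gives
$\int_\Omega|m-in_*|^4dx\lesssim\delta$ and
$\|\rho'\|_{L^1}\lesssim\sqrt\delta$. Finally, the identity
$\int\sqrt{\rho^2+\rho'^2}\,d\theta=2\pi$ implies
$|\int(\rho-1)\,d\theta|\le\|\rho'\|_{L^1}$. Hence
\begin{align*}
\dist(\partial\Omega,\partial B_1)\le\|\rho-1\|_{L^\infty}\lesssim\sqrt\delta .
\end{align*}
As $K\ge1$, this proves \eqref{eq:main2}.\qed

\subsection{Proof of Theorem~\ref{t:main} and Corollary~\ref{c:main}}

Let $L$ be the lower limit on the right-hand side of the estimate to be proved.
We may assume $L<\infty$. Choose $\e_k\to0$ and maps $m^k$ with
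$F_{\e_k}(m^k;\Omega)\to L$; for the second estimate of
Corollary~\ref{c:main}, take $m^k=m_{\e_k}$. By Proposition~\ref{p:limit}, a
subsequence converges to a solution $m$ of \eqref{eq:eik} with
$|\mu|(\Omega)\lesssim L$. We conclude by applying Theorem~\ref{t:main2}
to~$m$.\qed

\begin{appendices}

\section{Entropy production and compactness}\label{a:ent}

The following statement is known, see \cite{ADM,DKMO} and
\cite[Appendix~A]{LM}. For completeness we include a proof, which follows
\cite{ADM,DKMO}.

\begin{prop}\label{p:limit}
If $\e_k\to0$ and $F_{\e_k}(m^k;\Omega)\to L<\infty$, then a subsequence of
$(m^k)$ converges in $L^2(\Omega)$ to $(m,0)$, where $m$ solves \eqref{eq:eik}
and $|\mu|(\Omega)\lesssim L$.
\end{prop}

We use the div-curl lemma \cite{Tar}, combined with Murat's lemma \cite{Mur}, in
the following form. Let $Y_k\rightharpoonup Y$ and $Z_k\rightharpoonup Z$
weakly-$*$ in $L^\infty(\Omega;\R^2)$. Suppose that each of $\nabla\cdot Y_k$ and
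$\nabla\cdot Z_k$ is the sum of a sequence tending to $0$ in $H^{-1}(\Omega)$ and
a sequence bounded in $L^1(\Omega)$. Then $\det(Y_k,Z_k)\to\det(Y,Z)$ in
$\mathcal D'(\Omega)$.

\begin{proof}[Proof of Proposition~\ref{p:limit}]
Set $w_k=-i(m^k_1+im^k_2)$, and let $H_k$ be the field associated with $m^k$ in
\eqref{eq:F}. Then $\nabla\times w_k=\nabla\cdot H_k$ in $\Omega$, and
$1-|w_k|^2=1-|m^k|^2+(m_3^k)^2$. Hence $1-|w_k|^2$, $m_3^k$ and $H_k$ tend to $0$
in $L^2$, and
\begin{align}\label{eq:AMGM}
\int_\Omega|\nabla w_k|\,\big(\big|1-|w_k|^2\big|+|H_k|\big)\,dx
\lesssim F_{\e_k}(m^k;\Omega).
\end{align}
For any complex function $w$, we have
$\partial w-\db\bar w=i\,\nabla\times w$, and the chain rule gives
\begin{align*}
\partial(w^3)+3\,\db\big((2-|w|^2)w\big)
=3iw^2\,\nabla\times w+6(1-|w|^2)\,\db w .
\end{align*}
Fix $\chi\in C_c^\infty(\C)$ equal to $1$ on $B_2$, and set
\begin{align*}
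A_k=\chi(w_k)w_k^3,\qquad D_k=3\chi(w_k)(2-|w_k|^2)w_k,\qquad
G_k=3i\chi(w_k)w_k^2 .
\end{align*}
The terms that contain derivatives of $\chi$ vanish where $|w_k|<2$. Therefore
\begin{align*}
\partial A_k+\db D_k
=G_k\,\nabla\cdot H_k+O\big(\big|1-|w_k|^2\big|\,|\nabla w_k|\big)
=\nabla\cdot(G_kH_k)+f_k .
\end{align*}
Here $G_kH_k\to0$ in $L^2$, and $\|f_k\|_{L^1}\lesssim F_{\e_k}(m^k;\Omega)$ by
\eqref{eq:AMGM}.

The left-hand side is half the divergence of the complex vector field
$(A_k+D_k,\,i(D_k-A_k))$. Its real and imaginary parts $Y_k$ and $Z_k$ satisfy
$\det(Y_k,Z_k)=|D_k|^2-|A_k|^2$. Along a subsequence, $w_k$ generates a Young
measure $(\pi_x)_{x\in\Omega}$, supported on the unit circle. The div-curl lemma
gives, for a.e. $x$,
\begin{align*}
8=9\Big|\int z\,d\pi_x\Big|^2-\Big|\int z^3\,d\pi_x\Big|^2,
\quad\text{that is,}\quad
\iint\big(9|z-\zeta|^2-|z^3-\zeta^3|^2\big)\,d\pi_x\,d\pi_x=0 .
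\end{align*}
For distinct unit complex numbers $z,\zeta$ we have
$|z^3-\zeta^3|<3|z-\zeta|$. So $\pi_x$ is a Dirac mass, and $w_k$ converges in
measure to a map $w$ with $|w|=1$. The convergence holds in $L^2$, since $(w_k)$
is bounded in $L^4$.

The map $m=iw$ solves \eqref{eq:eik} because $H_k\to0$ in $L^2(\R^2)$. Finally
$A_k\to w^3$ and $D_k\to3w$ in $L^1$, so $f_k\to\mu$ in $\mathcal D'(\Omega)$ and
$|\mu|(\Omega)\lesssim L$.
\end{proof}

\end{appendices}

\end{document}
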